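\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\def\gG{\mathfrak{G}}
\def\gM{\mathfrak{M}}
\def\gN{\mathfrak{N}}
\def\gn{\mathfrak{n}}
\def\ga{\mathfrak{a}}
\def\ua{\underline{\mathfrak{a}}}
\def\ta{\tilde{\mathfrak{a}}}
\def\tta{\tilde{\tilde{\mathfrak{a}}}}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\hM{\widehat{M}}
\def\hJ{\widehat{J}}
\def\hG{\widehat{\mathfrak{G}}}
\def\hPhi{\widehat{\Phi}}
\def\hL{\widehat{\Lambda}}
\def\ha{\hat{\alpha}}
\def\hb{\hat{\beta}}
\def\Mab{M_*^{\alpha,\beta}}
\newcommand{\ot}[2]{\mathbin{{}_{#1}\!\otimes_{#2}}}
\newcommand{\fp}[2]{\mathbin{{}_{#1}\!*_{#2}}}

\begin{document}

\title[Biduality for measured quantum groupoids]
{A short proof of biduality for actions of measured quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

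\begin{abstract}
Michel Enock proved a biduality theorem for actions of measured quantum groupoids on von Neumann algebras, and showed that the algebra sits in its crossed product as a regular depth 2 inclusion. We obtain both theorems, in the same generality, by a shorter route. The main step is a direct proof that every element belongs to the von Neumann algebra generated by its slices and the basis. It rests on an unbounded approximate unit and the bicommutant theorem. The biduality isomorphism is then reached without any dual weight, invariant weight on the algebra, or standard implementation.
\end{abstract}

\subjclass{46L55, 46L89}
\keywords{measured quantum groupoids, crossed products, biduality, depth 2 inclusions}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Takesaki's duality theorem \cite{T1} recovers a von Neumann algebra, up to a type I factor, from its crossed product by an abelian group. It was extended to all locally compact groups by Landstad, Nakagami, and Str\u{a}til\u{a}, Voiculescu and Zsid\'o (\cite{La}, \cite{N}, \cite{SVZ}), and to Kac algebras by Enock and Schwartz \cite{ES}. Vaes observed that the proof of \cite{ES} carries over to locally compact quantum groups (\cite{V}, 2.6 and 2.7).

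\subsection{}
In \cite{E1}, Enock treated an action $\ga$, on a von Neumann algebra $A$, of a measured quantum groupoid $\gG$ in the sense of Lesieur \cite{L}. He identified the double crossed product, equivariantly, with the fiber product $A*\cL(H)$, and computed the invariants of the dual and bidual actions. He then showed that $\ga(A)\subset A\rtimes_\ga\gG$ is regular and of depth 2, a converse to \cite{EV}.

The isomorphism is easy to write down. The difficulty is to show that the obvious generators fill up $A*\cL(H)$, and that the dual action has no invariants outside $\ga(A)$. Following \cite{ES}, this is done in \cite{E1} through a strong form of left invariance, corepresentations, $\delta$-invariant weights and their standard implementations, an auxiliary weight on the crossed product, and a third crossed product (chapters 4 to 11). We know of no other proof. For locally compact quantum groups, the density in $A$ of the slices $(id\otimes\omega)\ga(x)$ is deduced from biduality (\cite{KS}, 2.7).

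\subsection{}
We reverse this order, and show first that $x$ lies in the von Neumann algebra generated by its slices and the basis. The model is the classical argument for the algebra of a discrete group. The Fourier series of an operator need not converge weakly, but it converges on a dense subspace, and so does the adjoint series. This is enough to pass a commutation relation to the limit. The same argument applies to all square-integrable operators over $\gG$, and an arbitrary $x$ becomes square-integrable once it is tensored with a suitable rank one operator. Biduality then follows by a computation on generators.

\subsection{}
The statements, the action $\ua$, and the isomorphism with its values on generators come from \cite{E1}, and go back to \cite{ES} and \cite{V}. Gaussian smoothing of an approximate unit is a standard device (see for instance \cite{E1}, 5.10). The idea of obtaining invariance from a Plancherel formula, used in chapter \ref{weights}, is due to Kustermans and Vaes (\cite{KV}, 3.1; \cite{E1}, chapter 4). We take Lesieur's structure theory of $\gG$ for granted, as \cite{E1} does. We use no earlier result about actions, and nothing from chapters 4 to 14 of \cite{E1}.

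\subsection{}
Chapters \ref{prelim} and \ref{mqg} fix the notation and state the results we quote. Chapter \ref{slices} contains the main step, and chapter \ref{bidual} derives the biduality theorem from it.

The last two chapters are not needed for the isomorphism. Chapter \ref{weights} adds the assertion of the biduality theorem about operator-valued weights, and chapter \ref{depth} proves the depth 2 theorem.

\section{Preliminaries}
\label{prelim}

We collect here what we need of spatial theory (\ref{rel}), weights (\ref{wt}, \ref{ext}) and the basic construction (\ref{basic}). Homomorphisms are normal and unital, and scalar products are linear on the left. Density and weak convergence of operators refer to the $\sigma$-weak topology. We write n.s.f. for normal, semi-finite and faithful.

\subsection{Relative tensor products and fiber products (\cite{C}, \cite{S}, \cite{EV})}
\label{rel}
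Let $\nu$ be an n.s.f. weight on $N$, let $b$ be a faithful anti-representation of $N$ on $K$, and $a$ a faithful representation on $L$. A vector $\xi\in K$ is \emph{$b$-bounded} if $R^b(\xi):J_\nu\Lambda_\nu(n)\mapsto b(n^*)\xi$ is bounded, and $\eta\in L$ is \emph{$a$-bounded} if $R^a(\eta):\Lambda_\nu(n)\mapsto a(n)\eta$ is bounded. Bounded vectors are dense and are preserved by module maps. They give operators into the relative tensor product $K\ot{b}{a}L$:
\[\lambda_\xi:\eta'\mapsto\xi\otimes\eta',\qquad \rho_\eta:\xi'\mapsto\xi'\otimes\eta,\qquad \lambda_\xi^*\rho_\eta=R^a(\eta)R^b(\xi)^*.\]
There is a \emph{basis} $(e_i)$ of $K$, that is, a family of bounded vectors with $\sum_iR^b(e_i)R^b(e_i)^*=1$. It satisfies $\sum_i\lambda_{e_i}\lambda_{e_i}^*=1$. The same holds for $L$ and $\rho$.

For von Neumann algebras $P\supset b(N)$ and $Q\supset a(N)$, the fiber product $P\fp{b}{a}Q$ is the commutant of $P'\otimes1\cup1\otimes Q'$. We omit the subscripts when they are clear. One has $P*a(N)=(P\cap b(N)')\otimes1$. An element $X$ of $P*Q$ has \emph{slices}
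\[(id*\omega_{\eta,\eta'})(X)=\rho_{\eta'}^*X\rho_\eta\in P,\qquad(\omega_{\xi,\xi'}*id)(X)=\lambda_{\xi'}^*X\lambda_\xi\in Q.\]
For a homomorphism $\pi$ of $P$ (resp. $Q$), the homomorphism $\pi*id$ (resp. $id*\pi$) applies $\pi$ to these slices. The operators $\rho_\eta x\rho_{\eta'}^*$, with $x\in P$, span a dense subspace of $P*\cL(L)$.

Let $\cE(P)$ be the space of bounded $t:K\to K\ot{b}{a}L$ such that $ts=(s\otimes1)t$ for all $s\in P'$. It is a corner of $P*\cL(L\oplus H_\nu)$. So, for injective $\pi$, the map $\pi*id$ is a bijection from $\cE(P)$ onto $\cE(\pi(P))$, compatible with products and adjoints, which sends $\rho_\eta x$ to $\rho_\eta\pi(x)$.

\subsection{Weights (\cite{T2}, VI to VIII)}
\label{wt}
Let $\Phi$ be an n.s.f. weight on $M$, with GNS data $H$, $\Lambda$, $J$, and write $y'=JyJ$ for $y\in M$. For $x\in M$ and $v\in H$, we have $x\in\gN_\Phi$ and $\Lambda(x)=v$ if and only if $xJ\Lambda(y)=y'v$ for all $y\in\gN_\Phi$. Polar decomposition extends this to a bounded $M'$-linear map $Q$ from $H$ into any representation space of $M'$:
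\begin{equation}\label{col}
\Phi(Q^*Q)<\infty\iff\text{there is $v$ with }QJ\Lambda(y)=y'v\text{ for all }y\in\gN_\Phi,
\end{equation}
and then $\Phi(Q^*Q)=\|v\|^2$. It is enough to test these identities on a core for $\Lambda$.

For a weakly continuous one-parameter automorphism group $\kappa$ and $z\in\mathbb C$, put
\[g_z(s)=\pi^{-1/2}\int_{\mathbb R}e^{-(t-z)^2}\kappa_t(s)\,dt.\]
The map $g_z$ is weakly continuous and $g_z(1)=1$. We have $\kappa_zg_0=g_z$, and $g_0\kappa_z=g_z$ on the domain of $\kappa_z$.

\subsection{Extended positive parts (\cite{T2}, IX.4; \cite{L}, chapter 2)}
\label{ext}
We view the extended positive part $P^+_{\rm ext}$ of $P\subset\cL(K)$ as the set of lower semi-continuous quadratic forms $K\to[0,\infty]$ invariant under the unitaries of $P'$.

Two elements $q,q'$ of $(b(N)')^+_{\rm ext}$ which agree on $b$-bounded vectors are equal. Indeed, the spectral projections of $q$ preserve bounded vectors, so the bounded vectors at which $q$ is finite are a form core for $q$. Semi-continuity gives $q'\le q$, and we conclude by symmetry.

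Let $T$ be an n.s.f. operator-valued weight from $Q$ to $a(N)$, and $\Phi=\nu\circ a^{-1}\circ T$. For positive $X\in P*Q$, the slice $(id*\Phi)(X)$ is the element of $(P\cap b(N)')^+_{\rm ext}$ whose value at a bounded vector $\xi$ is $\Phi(\lambda_\xi^*X\lambda_\xi)$. The map $id*\Phi$ is normal and faithful, and does not depend on the representation of $P$.

\subsection{The basic construction (\cite{EN}, 10.3 to 10.7 and 11.12)}
\label{basic}
Let $T_1$ be an n.s.f. operator-valued weight from $M_1$ to $M_0$, let $\psi_0$ be an n.s.f. weight on $M_0$, and $\psi_1=\psi_0\circ T_1$. The basic construction $M_2$ is the commutant of the right action of $M_0$ on $H_{\psi_1}$, and $M_0\subset M_1\subset M_2$ is then called \emph{standard}.

For $x\in\gN_{T_1}$, the map $\Lambda_{T_1}(x):\Lambda_{\psi_0}(y)\mapsto\Lambda_{\psi_1}(xy)$ is bounded and right $M_0$-linear. These maps have total ranges, and $\Lambda_{T_1}(x)^*\Lambda_{T_1}(y)=T_1(x^*y)$. The vectors $\Lambda_{\psi_1}(x)$ with $x,x^*\in\gN_{T_1}\cap\gN_{\psi_1}$ are a core for $\Delta_{\psi_1}^{1/2}$. The basic construction made from $T_1$ is the n.s.f. operator-valued weight $T_2$ from $M_2$ to $M_1$ with $d(\psi_1\circ T_2)/d\psi_0^o=\Delta_{\psi_1}$. It satisfies $T_2(\Lambda_{T_1}(x)\Lambda_{T_1}(x)^*)=xx^*$.

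Iteration gives $M_3$ and $T_3$. The inclusion has \emph{depth 2} if $M_0'\cap M_1\subset M_0'\cap M_2\subset M_0'\cap M_3$ is standard. We call $T_1$ \emph{regular} if $T_2$ is semi-finite on $M_0'\cap M_2$ and $T_3$ is semi-finite on $M_1'\cap M_3$. The next lemma is used only in chapter \ref{depth}.

\subsection{Lemma}
\label{recog}
{\it Let $S$ be an n.s.f. operator-valued weight from $M_2$ to $M_1$ such that:

(i) $S(\Lambda_{T_1}(x)\Lambda_{T_1}(x)^*)=xx^*$ for all $x\in\gN_{T_1}$;

(ii) if $t:H_{\psi_0}\to H_{\psi_1}$ is bounded and right $M_0$-linear, and $S(tt^*)$ is bounded, then $t\in\Lambda_{T_1}(\gN_{T_1})$.

\noindent Then $S=T_2$.}

\begin{proof}
It suffices to show that $\chi=\psi_1\circ S$ and $\psi_2=\psi_1\circ T_2$ are equal. For a $\psi_0^o$-bounded vector $\zeta$, put $\theta_\zeta=R(\zeta)R(\zeta)^*$. Every element of $M_2^+$ is a sum of such operators. The function $\zeta\mapsto\chi(\theta_\zeta)$ is lower semi-continuous \cite{C}, and by (i) it equals $\|\Delta_{\psi_1}^{1/2}\zeta\|^2=\psi_2(\theta_\zeta)$ on a core for $\Delta_{\psi_1}^{1/2}$. Hence $\chi\le\psi_2$.

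By (i) and (ii), $S$ and $T_2$ agree on $\gM_S^+$. Let $X\ge0$ with $\chi(X)<\infty$. The spectral projections $p_n$ of $S(X)$ for $[0,n]$ increase to $1$, and $p_nXp_n\in\gM_S^+$. Therefore
\[\psi_2(X)\le\liminf\psi_2(p_nXp_n)=\liminf\chi(p_nXp_n)\le\chi(X).\qedhere\]
\end{proof}

\section{Measured quantum groupoids}
\label{mqg}

Theorems \ref{thW} and \ref{thPhi} list the facts we quote from \cite{L}. They are also recalled in chapter 3 of \cite{E1}, whose notation we keep. Actions are defined in \ref{defact}.

\subsection{Definitions and notations}
\label{not}
A measured quantum groupoid is an octuplet
\[\gG=(N,M,\alpha,\beta,\Gamma,T,T',\nu).\]
Here $\alpha$ and $\beta$ are a faithful representation and anti-representation of $N$ in $M$, with commuting ranges. The map $\Gamma:M\to M\fp{\beta}{\alpha}M$ is an injective coassociative homomorphism with $\Gamma(\alpha(n))=\alpha(n)\otimes1$ and $\Gamma(\beta(n))=1\otimes\beta(n)$. The n.s.f. operator-valued weights $T:M\to\alpha(N)$ and $T':M\to\beta(N)$ and the n.s.f. weight $\nu$ give weights $\Phi=\nu\circ\alpha^{-1}\circ T$ and $\Psi=\nu\circ\beta^{-1}\circ T'$. One requires that their modular groups commute, and that
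\[(id*\Phi)\Gamma=T\ \text{ on }\gM_T^+,\qquad(\Psi*id)\Gamma=T'\ \text{ on }\gM_{T'}^+.\]
These axioms are equivalent to Lesieur's \cite{E2}.

Let $H,\Lambda,J$ be the GNS data of $\Phi$. Put $\hb(n)=J\alpha(n^*)J$ and $\ha(n)=J\beta(n^*)J$. The left ideal $\gn=\gN_\Phi\cap\gN_T$ is dense in $M$, $\Lambda(\gn)$ is dense in $H$, and $T(\gn^*\gn)$ is total in $\alpha(N)$. For $y\in\gn$, \ref{basic} shows that $\Lambda(y)$ is $\hb$-bounded, that $J\Lambda(y)$ is $\alpha$-bounded, and that
\begin{equation}\label{Ry}
R^\alpha(J\Lambda(y))J_\nu\Lambda_\nu(n)=J\Lambda(y\alpha(n)),\qquad\rho_{J\Lambda(y)}^*\rho_{J\Lambda(y)}=b\circ\alpha^{-1}(T(y^*y)).
\end{equation}
We call a vector of $H$ \emph{bibounded} if it is bounded for both $\alpha$ and $\beta$. The forms $\omega_{p,q}$ with $p,q$ bibounded span a subspace $\Mab$ of $M_*$. It is stable under $\omega\mapsto\bar\omega$, where $\bar\omega(x)=\overline{\omega(x^*)}$.

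The dual $\hG$ has algebra $\hM\subset\cL(H)$, base maps $\alpha,\hb$, and left weight $\hPhi=\nu\circ\alpha^{-1}\circ\widehat T$ with GNS data $H,\hL,\hJ$. The co-inverse of $M$ is $x\mapsto\hJ x^*\hJ$. As usual, we choose $T'$ so that $\Psi(x)=\Phi(\hJ x\hJ)$ for $x\ge0$. The opposite $\gG^o$ has algebra $M$, the flipped coproduct, and left weight $\Psi$. The commutant $\gG^c$ is obtained by transporting $\gG$ to $M'$ with $J$. Thus $\hG^c$ has algebra $\hM'$, base maps $\beta,\ha$, coproduct $\widehat\Gamma^c$ and left weight $\hPhi^c$. Finally, $\sigma$ denotes the flip, $u=J\hJ$ and $\cI(x)=uxu^*$.

\subsection{Theorem (\cite{L}, 3.51, 3.52, 8.24 to 8.30, 17.8 to 17.14)}
\label{thW}
{\it (i) We have $J\hM J=\hM$, $M\cap\hM=\alpha(N)$, $M'\cap\hM=\hb(N)$ and $M'\cap\hM'=\ha(N)$.

(ii) Let $W$ be the pseudo-multiplicative unitary of $\gG$, and $F=\sigma W$, a unitary from $H\ot{\beta}{\alpha}H$ onto $H\ot{\hb}{\alpha}H$. For $n\in N$, $x\in M$, $s\in M'$ and $c\in\hM'$,
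\begin{gather*}
F(\alpha(n)\otimes1)=(\alpha(n)\otimes1)F,\qquad F(1\otimes\hb(n))=(1\otimes\beta(n))F,\\
F(s\otimes1)=(1\otimes s)F,\qquad F(1\otimes c)=(c\otimes1)F,\qquad F\Gamma(x)=(x\otimes1)F.
\end{gather*}
If $\eta$ is $\alpha$-bounded and $\zeta$ is $\hb$-bounded, then $w(\eta,\zeta)=\lambda_\zeta^*F\rho_\eta$ belongs to $M$, and the pentagonal relation reads
\[\Gamma(w(\eta,\zeta))=\lambda_\zeta^*F_{12}F_{23}\rho_\eta.\]

(iii) The dual of $\hG^c$ is $\gG^o$, and $\cI$ is an isomorphism from $\gG$ onto $\gG^{oc}$. The pseudo-multiplicative unitary of $\hG^c$ is
\[V=(u^*\otimes1)F\sigma(u\otimes1):H\ot{\ha}{\beta}H\to H\ot{\beta}{\alpha}H.\]
It commutes with $\hM\otimes1$ and $1\otimes M'$, and
\[\Gamma(x)=V(x\otimes1)V^*,\qquad\widehat\Gamma^c(c)=V^*(1\otimes c)V.\]

(iv) The unitary $U=(u\otimes1)\sigma V\sigma(u^*\otimes1)$, from $H\ot{\hb}{\ha}H$ onto $H\ot{\ha}{\beta}H$, commutes with $M\otimes1$ and $1\otimes\hM$, and $\widehat\Gamma^c(c)=U(c\otimes1)U^*$.}

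\medskip
In the notation of (\cite{E1}, 3.12), $V=(\sigma W^o\sigma)^*$, because $W^o=(\hJ\otimes\hJ)W(\hJ\otimes\hJ)$ and $W^*=(\hJ\otimes J)W(\hJ\otimes J)$. Likewise $U=W^{oc}=(u\otimes u)W(u^*\otimes u^*)$, because $u^2$ is central in $\hM$.

\subsection{Theorem (\cite{L}, 3.18, 3.52, 4.1, 6.7, 8.1 to 8.18; see \cite{E1}, 3.6 to 3.10)}
\label{thPhi}
{\it (i) The scaling group $\tau$ satisfies $\Gamma\circ\sigma_t^\Psi=(\sigma_t^\Psi*\tau_{-t})\Gamma$. The space $\Mab$ is stable under composition with $\tau_t$, and the bibounded vectors are stable under $\Delta_\Phi^{it}$.

(ii) The bibounded vectors are dense in $H$, and so is $\Lambda(\gn\cap\gN_{T'})$. The left ideal $\gn_0$ of those $y\in\gn$ for which $J\Lambda(y)$ is bibounded is dense in $M$.

(iii) For $x,y_1,y_2\in\gn$, we have $w(J\Lambda(y_1^*y_2),\Lambda(x))^*=\rho_{J\Lambda(y_2)}^*\Gamma(x)\rho_{J\Lambda(y_1)}$.

(iv) The operators $\hat\pi(\omega)=(\omega*id)(W)$, with $\omega\in\Mab$, are dense in $\hM$. For $x\in\gN_\Phi$, the element $(\omega*id)\Gamma(x)$ belongs to $\gN_\Phi$, and $\Lambda((\omega*id)\Gamma(x))=\hat\pi(\bar\omega)^*\Lambda(x)$.

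(v) Let $I$ be the set of $\omega\in\Mab$ for which there is $v_\omega\in H$ with $\omega(x^*)=(v_\omega|\Lambda(x))$ for all $x\in\gN_\Phi$. Then $\hat\pi(I)$ is a core for $\hL$, and $\hL(\hat\pi(\omega))=v_\omega$.}

\subsection{Definitions}
\label{defact}
An \emph{action} of $\gG$ on a von Neumann algebra $A\subset\cL(K)$ consists of an injective anti-homomorphism $b:N\to A$ and an injective homomorphism $\ga:A\to A\fp{b}{\alpha}M$ with
\[\ga(b(n))=1\otimes\beta(n),\qquad(\ga*id)\ga=(id*\Gamma)\ga.\]
We put $A^\ga=\{x\in A\cap b(N)':\ga(x)=x\otimes1\}$, and $T_\ga(x)=(id*\Phi)\ga(x)\in A^+_{\rm ext}$ for $x\ge0$. From now on an action is fixed, and we write
\[\cH=K\ot{b}{\alpha}H,\qquad D=A\fp{b}{\alpha}\cL(H),\qquad B=A\rtimes_\ga\gG=(\ga(A)\cup1\otimes\hM')''\subset D.\]

\section{Recovering an element from its slices}
\label{slices}

We construct an approximate unit (\ref{unit}) and use it to treat square-integrable operators (\ref{square}). An action of $\gG$ on $D$ (\ref{ampl}) reduces the general case to this one (\ref{key}).

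For $\omega\in\Mab$ and $x\in M$, put $x_\omega=(id*\omega)\Gamma(x)$, so that $(x_\omega)^*=(x^*)_{\bar\omega}$. We identify $H_\Psi$ with $H$ as an $M$-module. By \ref{thPhi}(iv) applied to $\gG^o$, there is a linear map $r:\Mab\to\cL(H)$, with $1$ in the weak closure of its range, such that
\[\Lambda_\Psi(x_\omega)=r(\omega)\Lambda_\Psi(x)\qquad(x\in\gN_\Psi).\]

\subsection{Lemma}
\label{unit}
{\it There is a net $(\omega_k)$ in $\Mab$ such that both $r(\omega_k)$ and $r(\bar\omega_k)$ converge weakly to $1$.}

\begin{proof}
Let $\kappa_t=\mathrm{Ad}\,\Delta_\Psi^{it}$ on $\cL(H)$. By \ref{thPhi}(i), $\kappa_t(r(\omega))=r(\omega\circ\tau_t)$. The relation $(x_\omega)^*=(x^*)_{\bar\omega}$ gives $r(\bar\omega)S_\Psi\subset S_\Psi r(\omega)$, where $S_\Psi=J_\Psi\Delta_\Psi^{1/2}$. Hence $r(\omega)$ is in the domain of $\kappa_{-i/2}$, and
\[\kappa_{-i/2}(r(\omega))=J_\Psi r(\bar\omega)J_\Psi.\]
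So the weak closure of the space of pairs $(r(\omega),J_\Psi r(\bar\omega)J_\Psi)$ is invariant under $\kappa_t\oplus\kappa_t$. By \ref{wt}, it contains $(g_0(s),g_{-i/2}(s))$ for all $s$ in the range of $r$. Letting $s$ tend to $1$, we see that it contains $(1,1)$.
\end{proof}

\subsection{Proposition}
\label{square}
{\it Let $L$ be a right $N$-module and $Z\in\cL(L)*M$. Suppose that there is a total set $\mathcal D$ of bounded vectors of $L$ such that, for all $\zeta\in\mathcal D$,
\[\Psi(\lambda_\zeta^*Z^*Z\lambda_\zeta)<\infty,\qquad\Psi(\lambda_\zeta^*ZZ^*\lambda_\zeta)<\infty.\]
Then $Z$ belongs to the bicommutant of the operators $Z_\omega=(id*id*\omega)(id*\Gamma)(Z)$, $\omega\in\Mab$.}

\begin{proof}
Let $p=\zeta\otimes J_\Psi\Lambda_\Psi(y)$, with $\zeta\in\mathcal D$ and $y\in\gN_\Psi$. Such vectors are total. Choose a basis $(e_i)$ of $L$, and put $z_i=\lambda_{e_i}^*Z\lambda_\zeta\in M$. Then $\sum_i\Psi(z_i^*z_i)<\infty$ and $\lambda_{e_i}^*Z_\omega\lambda_\zeta=(z_i)_\omega$. So, for any vector $q$,
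\[(Z_\omega p|q)=\sum_i\big((z_i)_\omega J_\Psi\Lambda_\Psi(y)\,\big|\,\lambda_{e_i}^*q\big)=\sum_i\big(r(\omega)\Lambda_\Psi(z_i)\,\big|\,J_\Psi y^*J_\Psi\lambda_{e_i}^*q\big).\]
Both families of vectors are square-summable, so the last sum is a normal linear form evaluated at $r(\omega)$. The value of this form at $1$ is $(Zp|q)$. With the net of \ref{unit}, we get $Z_{\omega_k}p\to Zp$ weakly. In the same way, $(Z_{\omega_k})^*p=(Z^*)_{\bar\omega_k}p\to Z^*p$ weakly.

Let $Y$ commute with all the $Z_\omega$. For $p$ and $q$ in the total set above,
\[(YZp|q)=\lim_k(Z_{\omega_k}p|Y^*q)=\lim_k(Yp|(Z_{\omega_k})^*q)=(ZYp|q).\qedhere\]
\end{proof}

\subsection{Lemma}
\label{ampl}
{\it For $X\in D$, put $\ua(X)=F_{23}(\ga*id)(X)F_{23}^*$. Then $(1\otimes\hb,\ua)$ is an action of $\gG$ on $D$.}

\begin{proof}
The map $\ua$ is an injective homomorphism. By \ref{thW}(ii), it sends $1\otimes\hb(n)$ to $1\otimes1\otimes\beta(n)$, and its range commutes with $A'\otimes1\otimes1$ and $1\otimes1\otimes M'$, so lies in $D*M$.

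It remains to check coassociativity for $X=\rho_\eta x\rho_{\eta'}^*$, where $x\in A$. We have
\begin{equation}\label{rankone}
\ua(X)=F_{23}\,\rho_\eta\,\ga(x)\,\rho_{\eta'}^*F_{23}^*.
\end{equation}
Hence, for $b$-bounded $\xi,\xi'$ and $\hb$-bounded $\zeta,\zeta'$,
\begin{equation}\label{coef}
\lambda_{\xi\otimes\zeta}^*\,\ua(X)\,\lambda_{\xi'\otimes\zeta'}=w(\eta,\zeta)\,\big(\lambda_\xi^*\ga(x)\lambda_{\xi'}\big)\,w(\eta',\zeta')^*.
\end{equation}
Applying $\Gamma$ to the three factors and using the pentagonal relation, we get
\[(id*\Gamma)\ua(X)=F_{23}F_{34}\,\rho_\eta\,\big((id*\Gamma)\ga(x)\big)\,\rho_{\eta'}^*F_{34}^*F_{23}^*.\]
Applying $\ua*id=\mathrm{Ad}\,F_{23}\circ(\ga*id*id)$ to \eqref{rankone} gives the same expression, with $(\ga*id)\ga(x)$ in the middle.
\end{proof}

\subsection{Theorem}
\label{key}
{\it Let $A_0$ be a von Neumann algebra with $b(N)\subset A_0\subset A$. If $x\in A$ and $\ga(x)\in A_0*M$, then $x\in A_0$.}

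\begin{proof}
Let $\eta=J\Lambda(y_1^*y_2)$ with $y_1,y_2\in\gn$, and $\zeta=\Lambda(y)$ with $y\in\gn\cap\gN_{T'}$. By \ref{thPhi}(iii) and right invariance,
\[\Psi\big(w(\eta,\zeta)w(\eta,\zeta)^*\big)\le\|\rho_{J\Lambda(y_2)}\|^2\,\big(T'(y^*y)J\Lambda(y_1)\,\big|\,J\Lambda(y_1)\big)<\infty.\]
Take $\eta'$ of the same form as $\eta$, and put $X=\rho_\eta x\rho_{\eta'}^*$ and $Z=\ua(X)$. The operator $XX^*$ is dominated by a multiple of $\rho_\eta\rho_\eta^*$. By \eqref{coef}, $\lambda_{\xi\otimes\zeta}^*ZZ^*\lambda_{\xi\otimes\zeta}$ is then dominated by a multiple of $w(\eta,\zeta)w(\eta,\zeta)^*$, for every $b$-bounded $\xi$. The same holds for $Z^*Z$, with $\eta'$ in place of $\eta$. The vectors $\xi\otimes\zeta$ are total in $\cH$ by \ref{thPhi}(ii), so \ref{square} applies to $Z$.

By \ref{ampl}, $Z_\omega=\ua((id*\omega)(Z))$. By \eqref{rankone}, $Z$ commutes with $A_0'\otimes1\otimes1$, so $(id*\omega)(Z)$ belongs to $A_0*\cL(H)$. Thus all the $Z_\omega$ lie in the von Neumann algebra $\ua(A_0*\cL(H))$, and so does $Z$. This means that $X\in A_0*\cL(H)$, that is,
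\[\rho_\eta(sx-xs)\rho_{\eta'}^*=0\qquad(s\in A_0').\]
Finally, $\rho_\eta=(1\otimes Jy_1^*J)\rho_{J\Lambda(y_2)}$. So a vector killed by all these $\rho_\eta$ is killed by all the $\rho_{J\Lambda(y_2)}$, and is zero by \eqref{Ry}. Hence $sx=xs$.
\end{proof}

\subsection{Corollary}
\label{AS}
{\it (i) $D$ is generated by $\ga(A)$ and $1\otimes\alpha(N)'$. Equivalently, it is generated by $B$ and $1\otimes M'$.

(ii) $\ga(A)=\{X\in A*M:(\ga*id)(X)=(id*\Gamma)(X)\}$.}

\begin{proof}
(i) The commutant of $1\otimes\alpha(N)'$ is $b(N)'\otimes1$. So the commutant of $\ga(A)\cup1\otimes\alpha(N)'$ is $A_0'\otimes1$, for a von Neumann algebra $A_0$ with $b(N)\subset A_0\subset A$ and $\ga(A)\subset A_0*M$. By \ref{key}, $A_0=A$. The second form follows from $\alpha(N)'=(M'\cup\hM')''$.

(ii) The right-hand side is a von Neumann algebra $P$ containing $\ga(A)$, and $id*\Gamma$ maps it into $\ga(A)*M\subset P*M$. So $(1\otimes\beta,id*\Gamma)$ is an action of $\gG$ on $P$. Apply \ref{key} to this action and the subalgebra $\ga(A)$.
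\end{proof}

\subsection{Remark}
The net of \ref{unit} may be unbounded, and we do not claim that $Z_{\omega_k}$ converges to $Z$ as an operator. The bicommutant theorem makes this unnecessary. Some use of the algebra structure is unavoidable: for a locally compact quantum group, the analogue of the equality $D^{\ua}=B$ proved below holds for all dual operator spaces only under the approximation property \cite{CDK}.

\section{Biduality}
\label{bidual}

A single homomorphism $\Pi$ gives both the dual action (\ref{Pi}) and the biduality isomorphism (\ref{main}). It is the map denoted $\Theta\circ(\ga*id)$ in \cite{E1}.

\subsection{Definition and lemma}
\label{Pi}
{\it For $X\in D$, let $\Pi(X)=V_{23}^*(\ga*id)(X)V_{23}$, an operator on $\cH\ot{\ha}{\beta}H$. Then $\Pi$ is an injective homomorphism, and, for $x\in A$, $c\in\hM'$ and $m\in M$,}
\begin{align*}
\Pi(\ga(x))&=\ga(x)\otimes1,&\ua(\ga(x))&=\ga(x)\otimes1,\\
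\Pi(1\otimes c)&=1\otimes\widehat\Gamma^c(c),&\ua(1\otimes c)&=1\otimes c\otimes1,\\
\Pi(1\otimes\cI(m))&=1\otimes1\otimes\cI(m),&\ua(1\otimes\cI(m))&=1\otimes(\cI*id)\Gamma(m).
\end{align*}

\begin{proof}
By \ref{thW}(ii) and (iii), every $X\in\cL(K)*M$ satisfies
\begin{equation}\label{impl}
(id*\Gamma)(X)=V_{23}(X\otimes1)V_{23}^*=F_{23}^*(X\otimes1)F_{23}.
\end{equation}
Taking $X=\ga(x)$ gives the first line. For $s\in\alpha(N)'$, we have $(\ga*id)(1\otimes s)=1\otimes1\otimes s$, so the other lines can be read from \ref{thW}(ii) and (iii). For the last formula, note that $F(1\otimes umu^*)F^*=(u\otimes1)V(m\otimes1)V^*(u^*\otimes1)$.
\end{proof}

The first two lines show that the restriction $\ta$ of $\Pi$ to $B$ maps into $B\fp{\ha}{\beta}\hM'$, and that it satisfies the axioms of \ref{defact} on generators. So $(1\otimes\ha,\ta)$ is an action of $\hG^c$ on $B$, the \emph{dual action}.

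The dual of $\hG^c$ being $\gG^o$, the double crossed product $B\rtimes_{\ta}\hG^c$ is generated by $\ta(B)$ and $1\otimes1\otimes M'$. It carries the bidual action $\tta$ of $\gG^{oc}$, which leaves the elements of $\ta(B)$ invariant and acts by $\Gamma^{oc}$ on $M'$.

\subsection{Theorem}
\label{main}
{\it Let $(b,\ga)$ be an action of a measured quantum groupoid $\gG$ on a von Neumann algebra $A$. Then:

(i) $\Pi$ is an isomorphism from $A\fp{b}{\alpha}\cL(H)$ onto $(A\rtimes_\ga\gG)\rtimes_{\ta}\hG^c$, and extends $\ta$;

(ii) $(\Pi*\cI)\circ\ua=\tta\circ\Pi$;

(iii) $(A\rtimes_\ga\gG)^{\ta}=\ga(A)$;

(iv) $(A\fp{b}{\alpha}\cL(H))^{\ua}=A\rtimes_\ga\gG$.}

\begin{proof}
By \ref{AS}(i), $D$ is generated by $B$ and $1\otimes M'$. By \ref{Pi}, $\Pi$ maps these algebras onto $\ta(B)$ and $1\otimes1\otimes M'$. This proves (i).

Both sides of (ii) send $z\in B$ to $\ta(z)\otimes1$, and both send $1\otimes\cI(m)$ to $1\otimes1\otimes(\cI*\cI)\Gamma(m)$. So they are equal.

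We know that $\ga(A)\subset B^{\ta}$. Let $z\in B^{\ta}$. Then $\Pi(z)=z\otimes1$ commutes with $1\otimes1\otimes M'=\Pi(1\otimes M')$, so $z\in A*M$. By \eqref{impl},
\[(\ga*id)(z)=V_{23}(z\otimes1)V_{23}^*=(id*\Gamma)(z),\]
and \ref{AS}(ii) gives $z\in\ga(A)$. This proves (iii).

By (iii) applied to $\ta$, the invariants of $\tta$ are $\ta(B)=\Pi(B)$. With (ii), this gives (iv).
\end{proof}

\section{The operator-valued weights}
\label{weights}

We now show that $T_{\ta}$ and $T_{\ua}$ are operator-valued weights onto the invariants (\ref{ovw}). Both are computed (\ref{transf}) from a Plancherel formula (\ref{planch}).

\subsection{Lemma}
\label{core}
{\it The ideal $\gn_0$, and hence $\gn$, is a core for $\Lambda$.}

\begin{proof}
By \ref{thPhi}(i), $\gn_0$ is invariant under $\sigma^\Phi$. Use \ref{wt} with $\kappa=\sigma^\Phi$. For $y\in\gN_\Phi$ and $s\in\gn_0$, the closure of the graph of $\Lambda|_{\gn_0}$ then contains
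\[\big(yg_0(s),\Lambda(yg_0(s))\big)=\big(yg_0(s),Jg_{i/2}(s)^*J\Lambda(y)\big).\]
Let $s$ tend weakly to $1$.
\end{proof}

\subsection{Lemma}
\label{planch}
{\it Let $w\in M$ and $\mu\in\hM_*$ satisfy $\omega(w)=\mu(\hat\pi(\omega))$ for all $\omega\in\Mab$. For $v\in H$, the following are equivalent:

(i) $w^*\in\gN_\Phi$ and $\Lambda(w^*)=v$;

(ii) $\mu(c)=(\hL(c)|v)$ for all $c\in\gN_{\hPhi}$.

\noindent In particular, $\Phi(ww^*)=\sup\{|\mu(c)|^2:\hPhi(c^*c)\le1\}$ in $[0,\infty]$.}

\begin{proof}
By \ref{thPhi}(v), (ii) holds if and only if $\omega(w)=(v_\omega|v)$ for all $\omega\in I$. This follows from (i) by the definition of $v_\omega$. Conversely, take $\omega=\omega_{p,J\Lambda(y)}$, with $p$ bibounded and $y\in\gn_0$. Then $\omega\in I$ and $v_\omega=y'^*p$. We get $w^*J\Lambda(y)=y'v$ for all $y\in\gn_0$, and (i) follows from \ref{core} and \ref{wt}.
\end{proof}

\subsection{Definition}
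\label{defF}
We let $y'=JyJ$ act on $\cH$ through the second leg. A \emph{transform} of $z\in\cL(\cH)$ is a bounded operator $\cF(z):\cH\to\cH\ot{\hb}{\alpha}H$ such that
\[\cF(z)^*\rho_{J\Lambda(y)}=y'z^*\qquad(y\in\gn).\]
It is unique when it exists, and depends linearly on $z$. If $z_0$ commutes with $1\otimes\hb(N)$, as all elements of $B$ do, then $\cF(z_0z)=(z_0\otimes1)\cF(z)$.

For $c\in\gN_{\hPhi}\cap\gN_{\widehat T}$, we put $\eta_c=\hJ\hL(c)$ and $z_c=1\otimes\hJ c\hJ$. The vectors $\eta_c$ are $\alpha$-bounded and dense in $H$, and the $z_c$ are dense in $1\otimes\hM'$.

\subsection{Proposition}
\label{transf}
{\it (i) $\cF(z_c)=F_{23}\rho_{\eta_c}$.

(ii) Let $C:\cH\to\cH\ot{\hb}{\alpha}H$ be bounded, with $Cy'=(1\otimes y')C$ for all $y\in M$. Then $(id*\Phi)(CC^*)$ is bounded if and only if $C=\cF(z)$ for some $z$, and it then equals $zz^*$.

(iii) For $z\in B$, $T_{\ta}(z^*z)$ belongs to $(\cL(K)*M)^+_{\rm ext}$. It is bounded if and only if $z$ has a transform, and it then equals $\cF(z)^*\cF(z)$.}

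\begin{proof}
(i) Let $\zeta\in H$ be $\hb$-bounded. Lemma \ref{planch} applies to $w=w(\eta_c,\zeta)$ and $\mu=\omega_{\eta_c,\zeta}$. For $d\in\gN_{\hPhi}$, we have $\mu(d)=(\hL(d)|\hJ c^*\hJ\zeta)$. Hence $\Lambda(w^*)=\hJ c^*\hJ\zeta$, and
\[\rho_{\eta_c}^*F^*\rho_{J\Lambda(y)}\zeta=w^*J\Lambda(y)=y'\hJ c^*\hJ\zeta.\]
Tensoring this identity with $1_K$ gives (i).

(ii) The equality $C=\cF(z)$ means that $C^*\lambda_\zeta J\Lambda(y)=y'z^*\zeta$ for all $y\in\gn$ and all $\hb$-bounded $\zeta\in\cH$. The value of $(id*\Phi)(CC^*)$ at $\zeta$ is $\Phi(Q^*Q)$, where $Q=C^*\lambda_\zeta$. So (ii) follows from \eqref{col} and \ref{core}, the vector $v$ of \eqref{col} being $z^*\zeta$.

(iii) By \ref{thW}(iv), $\ta(z)=U_{23}(z\otimes1)U_{23}^*$ on the generators of $B$, hence on $B$. Let $(e_i)$ be a basis of $\cH$ for $\hb$, and let $\xi\in\cH$ be $\ha$-bounded. Then
\[T_{\ta}(z^*z)(\xi)=\sum_i\hPhi^c(w_iw_i^*),\qquad w_i=\lambda_\xi^*U_{23}\lambda_{z^*e_i}\in\hM'.\]
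Let $p,q\in H$ be bounded for both $\beta$ and $\ha$. By the definition of $U$,
\[\omega_{p,q}(w_i)=\mu_i\big((\omega_{p,q}*id)(V)\big),\qquad\text{where }\mu_i(x)=\big((1\otimes\cI(x))z^*e_i\,\big|\,\xi\big).\]
So \ref{planch} applies to $\hG^c$, whose dual has left weight $\Psi$. For $x=\hJ y\hJ$, we have $\cI(x)=y'$ and $\Psi(x^*x)=\Phi(y^*y)$. Therefore
\begin{equation}\label{form}
T_{\ta}(z^*z)(\xi)=\sum_i\sup\big\{|(y'z^*e_i|\xi)|^2:\Phi(y^*y)\le1\big\}.
\end{equation}
The right-hand side is a lower semi-continuous quadratic form on all of $\cH$. It is invariant under the unitaries of $1\otimes M'$, an algebra which contains $1\otimes\ha(N)$. By \ref{ext}, \eqref{form} holds for every $\xi$. This proves the first assertion.

If $\cF(z)$ exists, then by \ref{core} the $i$-th term of \eqref{form} is $\|\lambda_{e_i}^*\cF(z)\xi\|^2$, and the sum is $\|\cF(z)\xi\|^2$.

Conversely, suppose that \eqref{form} is bounded. Then the maps $Q_i:J\Lambda(y)\mapsto y'z^*e_i$ are bounded, and so is $\sum_iQ_iQ_i^*$. Hence $C=\sum_i\lambda_{e_i}Q_i^*$ converges strongly. For $y\in\gn$, we have
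\[Q_iR^\alpha(J\Lambda(y))=y'z^*R^{\hb}(e_i),\]
since, by \eqref{Ry}, both sides send $J_\nu\Lambda_\nu(n)$ to $y'\hb(n^*)z^*e_i$. So
\[C^*\rho_{J\Lambda(y)}=\sum_iQ_iR^\alpha(J\Lambda(y))R^{\hb}(e_i)^*=y'z^*,\]
that is, $C=\cF(z)$.
\end{proof}

\subsection{Theorem}
\label{ovw}
{\it $T_{\ta}$ is an n.s.f. operator-valued weight from $B$ to $\ga(A)$, and $T_{\ua}$ is an n.s.f. operator-valued weight from $D$ to $B$. For all $X\in D^+$,}
\[T_{\tta}(\Pi(X))=\Pi(T_{\ua}(X))=\ta(T_{\ua}(X)).\]

\begin{proof}
Since $U$ commutes with $M\otimes1$, the elements of $B\cap(\cL(K)*M)$ are invariant under $\ta$. By \ref{transf}(iii) and \ref{main}(iii), $T_{\ta}$ therefore takes its values in $\ga(A)^+_{\rm ext}$. It is normal and faithful, and it is $\ga(A)$-bimodular because $\ta(\ga(x))=\ga(x)\otimes1$. It is semi-finite because $\gN_{T_{\ta}}$ contains all the $z_c$, by \ref{transf}(i) and (iii).

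The same applies to $T_{\tta}$. As $\cI$ preserves the left weights, \ref{main}(ii) gives $T_{\tta}\circ\Pi=\Pi\circ T_{\ua}$, and the remaining assertions follow.
\end{proof}

\section{The depth 2 inclusion}
\label{depth}

The transform also provides the GNS map of $T_{\ta}$. This identifies the basic construction (\ref{standard}), and depth 2 follows (\ref{d2}).

\subsection{Theorem}
\label{standard}
{\it The inclusion $\ga(A)\subset A\rtimes_\ga\gG\subset A\fp{b}{\alpha}\cL(H)$ is standard, and $T_{\ua}$ is the basic construction made from $T_{\ta}$.}

\begin{proof}
Write $E=T_{\ta}$, and take $K=H_\psi$ for an n.s.f. weight $\psi$ on $A$. For $z\in\gN_E$, put $\Xi(z)=F_{23}^*\cF(z)$, an operator from $\cH$ to $\cH\ot{\beta}{\alpha}H$. Let $z_0\in B$. From \ref{transf}, polarization, and $\ua(z_0)=z_0\otimes1$, we get
\[\Xi(z_1)^*\Xi(z_2)=E(z_1^*z_2),\qquad\Xi(z_0z)=(\ga*id)(z_0)\,\Xi(z),\qquad\Xi(z_c)=\rho_{\eta_c}.\]
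In particular, $\rho_{\eta_c}^*\Xi(z)=E(z_c^*z)$ belongs to $\ga(A)$. The ranges of the $\rho_{\eta_c}$ are total, so $\Xi(z)\in\cE(\ga(A))$. By \ref{rel}, $\Xi(z)=(\ga*id)(\ell(z))$ for a unique $\ell(z)\in\cE(A)$, and
\[\ell(z_1)^*\ell(z_2)=\ga^{-1}(E(z_1^*z_2)),\qquad\ell(z_0z)=z_0\,\ell(z),\qquad\ell(z_c)=\rho_{\eta_c}.\]
Consequently $\Lambda_E(z)\xi\mapsto\ell(z)\xi$ defines a unitary from the GNS space of $\psi\circ\ga^{-1}\circ E$ onto $\cH$. It is $B$-linear, and carries the right action of $A$ to $A'\otimes1$. So the basic construction is $(A'\otimes1)'=D$.

We now check the hypotheses of \ref{recog} for $S=T_{\ua}$. For $t\in\cE(A)$, the operator $C_t=F_{23}(\ga*id)(t)$ intertwines $M'$ as in \ref{transf}(ii), and $C_tC_t^*=\ua(tt^*)$. If $t=\ell(z)$, then $C_t=\cF(z)$, so $T_{\ua}(tt^*)=zz^*$.

Conversely, suppose that $T_{\ua}(tt^*)$ is bounded. Then $C_t=\cF(z)$ for some $z\in\cL(\cH)$. By polarization, $z_cz^*=T_{\ua}(\rho_{\eta_c}t^*)\in B$ for all $c$, so $z\in B$. By \ref{transf}(iii), $z\in\gN_E$, and then $t=\ell(z)$.
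\end{proof}

\subsection{Theorem}
\label{d2}
{\it Let $B=A\rtimes_\ga\gG$ and $P=B\cap\ga(A)'$. Then:

(i) Jones' tower of $\ga(A)\subset B$ begins with
\[\ga(A)\otimes1\subset\ta(B)\subset B\rtimes_{\ta}\hG^c\subset B\fp{\ha}{\beta}\cL(H),\]
and the successive basic constructions made from $T_{\ta}$ are $T_{\tta}$ and $T_{\underline{\ta}}$;

(ii) $\ta$ restricts to an action $\mathfrak b$ of $\hG^c$ on $P$, and the derived tower is
\[\mathfrak b(P)\subset P\rtimes_{\mathfrak b}\hG^c\subset P\fp{\ha}{\beta}\cL(H);\]

(iii) the inclusion $\ga(A)\subset B$ has depth 2, and $T_{\ta}$ is regular.}

\begin{proof}
For (i), transport \ref{standard} by $\Pi$, using \ref{main} and \ref{ovw}, and then apply \ref{standard} to $\ta$. Call the four algebras $M_0,\dots,M_3$.

The algebra $P$ contains $1\otimes\ha(N)$. We have $M_0'\cap M_1=\ta(P)$ and
\[M_0'\cap M_3=(\ga(A)\otimes1\cup B'\otimes1)'=P*\cL(H).\]
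So $\ta(P)\subset P*\hM'$, and $\ta$ restricts to an action $\mathfrak b$ on $P$. By its definition, $\underline{\mathfrak b}$ is the restriction of $\underline{\ta}$ to $P*\cL(H)$. Applying \ref{main}(iv) to $\ta$ and to $\mathfrak b$, we get
\[M_0'\cap M_2=(P*\cL(H))^{\underline{\mathfrak b}}=P\rtimes_{\mathfrak b}\hG^c.\]
This proves (ii). The derived tower is standard by \ref{standard} applied to $\mathfrak b$, so the depth is 2.

Finally, $1\otimes M'\subset\ga(A)'\cap D$. By \ref{Pi} and left invariance, $T_{\ua}(1\otimes\cI(m))=1\otimes\cI(T(m))$ for $m\in\gM_T^+$. Hence $T_{\ua}$ is semi-finite on $\ga(A)'\cap D$. The same argument for $\ta$ shows that $T_{\underline{\ta}}$ is semi-finite on $M_1'\cap M_3$.
\end{proof}

\subsection{Remark}
Statements \ref{ampl}, \ref{AS}, \ref{main} and \ref{ovw} together give Theorems 11.5, 11.6 and 11.8 of \cite{E1}. Statements \ref{standard} and \ref{d2} give Theorems 13.8 to 13.10 there, without the characterization of crossed products of its chapter 12. For $N=\mathbb C$, chapters \ref{slices} and \ref{bidual} prove the biduality theorem for locally compact quantum groups (\cite{V}, 2.6 and 2.7).

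\end{document}
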